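\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathsf{T}}

\begin{document}

\title{Partly Annealed Topological Disorder in the Ising Model on the Bethe Lattice: Exact Free Energy and Tricritical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ising ferromagnet is studied on lattices whose coordination numbers equilibrate at their own temperature, so that each lattice is weighted by a power $Z^n$ of its partition function. On the Cayley tree every $n>0$ removes the disorder from the interior. On the Bethe lattice without boundary the disorder survives, and a recursive formula for the free energy is proved for every real $n$, with no replica ansatz. For Poisson disorder of mean $c$ the order of the transition is determined for all $n$ and $c$. The transition is continuous and lies at $c\cosh^n(\beta J)\tanh(\beta J)=1$ if $(3n-2)\tanh(\beta J)\le1$ at that point. Otherwise it is of first order and occurs at a strictly higher temperature. For the choices $q=2,3$ and $q=3,4$ the exact critical point is obtained on the whole range from quenched to annealed disorder.
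\end{abstract}
\maketitle

\section{Introduction}

Recursive lattices are among the few settings in which a phase transition can be followed exactly at finite connectivity \cite{Baxter}. This makes them a natural place to ask what happens when the lattice itself responds to the spins. The question also arises in opinion dynamics, where spins are opinions and links are slowly changing relations. If the spins have temperature $T$ and the slow variables have temperature $\overline T$, equilibrium is governed by $\langle Z^n\rangle_{dis}$ with $n=T/\overline T$ \cite{PCS}. Quenched disorder corresponds to $n\to0$ and annealed disorder to $n=1$.

Ananikian and Sargsyan \cite{AS} posed this problem for the Ising model with a random coordination number $q$. They estimated critical points numerically for $q=3,4$ and $q=2,3$, and treated $0<n<1$ heuristically. The two end points now have rigorous theories. For $n=0$ the critical point, free energy and critical exponents were obtained in \cite{Lyons,DM,DGH}. For $n=1$ graphs with independent links were solved in \cite{GGHP}, and the free energy and an upper bound on the critical coupling for independent coordination numbers were obtained in \cite{Can}.

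For noninteger $n$ the closest work is that of Wemmenhove and Skantzos \cite{WS}, whose neural network with one stored pattern is our Poisson model. Assuming replica symmetry, they derived the zero-field Poisson case of Eqs.~(\ref{rec}) and (\ref{Psi}) below and the instability line of the paramagnet. First-order transitions were located numerically. The combination $3n-2$ is known from the replica analysis at infinite connectivity \cite{WSC}. A stability analysis cannot exclude that an ordered state far from the paramagnet takes over first, so it does not by itself locate the transition.

The purpose of this work is to solve the partly annealed problem rigorously. There are two main results. The first is the free energy formula (\ref{main}), valid for every real $n$, temperature and field. The second is the necessary and sufficient condition (\ref{tri}) for a continuous transition under Poisson disorder. It rests on an inequality that excludes all ordered solutions, not only small ones.

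Section \ref{model} defines the model and settles the case of the Cayley tree. The free energy is derived in section \ref{free}. Section \ref{crit} treats the critical point and the examples $q=3,4$ and $q=2,3$. Poisson disorder is solved in section \ref{poisson}.

\section{Ising model on Bethe lattice with random coordination number}\label{model}

The Hamiltonian is
\begin{equation}
H=-J\sum_{(ij)}s_is_j-h\sum_is_i,\qquad s_i=\pm1,\quad J>0 .
\end{equation}
Put $K=\beta J$, $\theta=\tanh K$ and $B=\beta h$. By symmetry we take $B\ge0$. Joining a new site to independent spins with magnetizations $\x=(x_1,\dots,x_k)$, or joining two such spins by a link, produces the factors
\begin{equation}
A(\x)=\frac12\sum_{s=\pm1}e^{Bs}\prod_j(1+\theta sx_j),\qquad w(x,y)=1+\theta xy .
\end{equation}
The new site has magnetization
\begin{equation}\label{f}
f(\x)=\tanh\Big(B+\sum_jU(\theta x_j)\Big),\qquad U={\rm artanh}.
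\end{equation}

For $B>0$ the recursion (\ref{f}) on any tree forgets its boundary values in $[0,1]$. Indeed, in the variables $u=U(\theta x)$ it reads $u=\chi(B+\sum u_j)$ with $\chi(t)=U(\theta\tanh t)$, and after one step $u\in[\chi(B),K]$. The function $\chi$ is bounded, strictly concave on $t\ge0$ and zero at the origin, so $\sup_{t\ge B}t\chi'(t)/\chi(t)<1$. The recursion is therefore a contraction in the distance $\sup|\ln(u/u')|$. In particular every finite or infinite branch $\TT$ has a well-defined root magnetization $x(\TT)$.

Consider first the setting of \cite{AS}: a Cayley tree with $k$ generations, free boundary and independent coordination numbers $q\ge2$, whose largest possible value is $q_+\ge3$. Let $n>0$, and let $a_k\ge2^{nk}$ be the average of $Z^n$ for one branch with $k$ generations. Fix the shape of the first $r$ generations, with $j$ sites in the last of them. Removing the links of this shape changes $Z^n$ by a factor bounded uniformly in $k$, so the shape has weight of order $a_{k-r}^{\,j}$. As $k\to\infty$ only the largest $j$ survives, and it belongs to the regular tree with $q=q_+$. By the contraction property, the central magnetization at $B>0$ tends to that of the regular Bethe lattice. Hence \cite{Baxter}
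\begin{equation}
K_c=\frac12\ln\frac{q_+}{q_+-2}\qquad\text{for every }n>0 .
\end{equation}
This mechanism was noticed in \cite{AS} for $n=1$ and $q=2,3$. For $q=3,4$ it gives $K_c=\frac12\ln2$, in place of the value $0.725$ inferred there from finite fixed points of the annealed mapping.

To retain the disorder one must remove the boundary. We give each of $N$ sites $q_i$ half-links and join the half-links into $M=\frac12\sum q_i$ links. Loops and multiple links are allowed, and $N$ is even. Two ensembles are considered.

(I) The $q_i\ge1$ are independent with a law $P$ of finite support and largest value $q_+\ge3$, conditioned on an even sum. The pairing is uniform. This is the ensemble of \cite{Can}.

(II) Poisson disorder: $M$ is Poisson with mean $cN/2$, and each link chooses its two ends independently and uniformly. This is the Erd\H{o}s--R\'enyi ensemble.

\section{Partly annealed topological disorder}\label{free}

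\subsection{Recursion relation and free energy}

For a lattice $G$ write $Z=2^N\cosh^M\!K\;Y$, where
$Y=2^{-N}\sum_se^{B\sum s_i}\prod_{(ij)}(1+\theta s_is_j)\ge1$.
Up to the probability of an even sum in (I), which is at least $1/2$, we have $\langle Z^n\rangle_{dis}=e^{N\phi_0}\ZZ_N$ with
\begin{equation}
\ZZ_N=\sum_GW(G),\qquad W(G)=\omega_N(M)\,Y(G)^n\prod_ip(q_i).
\end{equation}
The sum runs over coordination numbers and pairings. With $\hat c=c\cosh^nK$, the probability law $p$ and the other quantities are
\[
\begin{array}{llll}
{\rm (I)}&p(q)\propto P(q)\cosh^{nq/2}K,\ &\omega_N=1/(2M-1)!!,&\phi_0=n\ln2+\ln\sum_qP(q)\cosh^{nq/2}K,\\[1mm]
{\rm (II)}\ &p(q)=e^{-\hat c}\hat c^{\,q}/q!,&\omega_N=e^{\hat cN/2}(\hat cN)^{-M},\ &\phi_0=n\ln2+(\hat c-c)/2 .
\end{array}
\]
We set $\epsilon=0$ in (I) and $\epsilon=1$ in (II). The average with weights $W/\ZZ_N$ is denoted by $E_N$. The order parameter is $m_{dis}=E_Nm_G$, where $m_G=N^{-1}\sum_i\langle s_i\rangle$.

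For a finite nonzero measure $\lambda$ on $[0,1]$, of mass $|\lambda|$, define a site law $\nu=\sum_q\nu_q$, a link law $\pi$ and a mean coordination number by
\begin{equation}\label{laws}
\nu_q=\frac{p(q)A^n\lambda^{\otimes q}}{Z_v},\qquad
\pi=\frac{w^n\lambda^{\otimes2}}{Z_e},\qquad
\bar q=\sum_qq|\nu_q| .
\end{equation}
Here $Z_v$ and $Z_e$ normalize $\nu$ and $\pi$. We call $\lambda$ a \emph{solution} if, for some $\kappa>0$,
\begin{equation}\label{rec}
\kappa\lambda=\sum_qq\,p(q)\int A(\x)^n\,\delta_{f(\x)}\,\lambda^{\otimes(q-1)}(d\x),\qquad Z_e=(\bar q/\hat c)^\epsilon .
\end{equation}
A site that receives $x_1,\dots,x_q$ sends back $y=f(x_2,\dots,x_q)$ along its first link, and $A(x_1,\dots,x_q)=A(x_2,\dots,x_q)\,w(x_1,y)$. The first equation in (\ref{rec}) is therefore equivalent to
\begin{equation}\label{bal}
\sum_qq\int\varphi\big(x_1,f(x_2,\dots,x_q)\big)\,d\nu_q=\bar q\int\varphi\,d\pi\quad\text{for all bounded }\varphi,
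\end{equation}
with $\kappa=\bar qZ_v/Z_e$. In (II) it gives $\kappa|\lambda|=\hat cZ_v$, so the second equation just says $|\lambda|=1$. Put
\begin{equation}\label{Psi}
\Psi(\lambda)=\ln Z_v+\frac\epsilon2(\hat c-\bar q),\qquad \mathsf m(\lambda)=\int f\,d\nu .
\end{equation}

Our first result is that, \emph{in both ensembles, for every real $n$ and all $K,B>0$,}
\begin{equation}\label{main}
\psi(K,B):=\lim_{N\to\infty}\frac1N\ln\ZZ_N=\max\{\Psi(\lambda):\lambda\text{ is a solution}\}.
\end{equation}
For $n\ne0$ the free energy per site is $-(T/n)(\phi_0+\psi)$. The limit at $B=0$ follows by continuity, because $|\partial_B\ln\ZZ_N|\le|n|N$. At $n=0$, Eq.~(\ref{rec}) is the usual quenched recursion. At $n=1$ it closes on the two numbers $\int(1\pm\theta x)\,d\lambda$.

We now prove the two bounds in (\ref{main}). Constants $C$ do not depend on $N$.

\subsection{Upper bound}

We adapt the cavity scheme of \cite{ASS} to the reweighted ensemble. By the GHS inequality \cite{GHS}, used for a similar purpose in \cite{DM}, $\langle s_i\rangle$ is concave in $B\ge0$. Hence the covariances, which are nonnegative, satisfy on every lattice
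\begin{equation}\label{ghs}
\sum_j\langle s_i;s_j\rangle=\partial_B\langle s_i\rangle\le1/B .
\end{equation}
If $F$ and $F'$ depend on the spins in sets $I$ and $I'$, then
\begin{equation}\label{fkg}
|\langle F;F'\rangle|\le\|F\|_\infty\|F'\|_\infty\sum_{i\in I,\,j\in I'}\langle s_i;s_j\rangle .
\end{equation}
This follows from the FKG inequality, since $\|F\|_\infty\sum_{I}s_i\pm F$ are increasing functions \cite{Newman}.

Under $E_N$, with probability $1-o(1)$, we have $N/C\le M\le CN$, $\max q_i\le\ln N$, and $o(N)$ loops. Also $E_N\sum q_i^2\le CN$. In (I) only the loops need comment: before reweighting, the probability of $\delta N$ loops decays faster than any exponential, while $|\ln Y^n|\le CN$. In (II) an added link multiplies $Y^n$ by a factor between $2^{-|n|}$ and $2^{|n|}$. By the Harris inequality the reweighted lattice lies stochastically between Poisson lattices of means $2^{\mp|n|}\hat c$, which gives all the claims. We discard the exceptional lattices.

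When the link $(ij)$ is removed, site $i$ has magnetization
\begin{equation}\label{cav}
x_{i\to j}=\frac{\langle s_i\rangle-\theta\langle s_j\rangle}{1-\theta\langle s_is_j\rangle}\in[0,1].
\end{equation}
The \emph{state} of $G$ is $\xi=(\nu,\pi,\bar q)$. Here $\nu$ is the empirical law of the vector of values received by a site, $\pi$ is the empirical law of $(x_{i\to j},x_{j\to i})$ over oriented links, and $\bar q=2M/N$. The laws of $\xi$ are tight in the weak topology. We show that in any subsequential limit $\xi$ almost surely has the form (\ref{laws}) for a solution $\lambda$.

\emph{Open lattices.} An open lattice $O$ has $N$ sites, $M'$ links and a fixed even number $L\ge4$ of numbered unpaired half-links, called legs. We impose the above bounds on $M'$ and the $q_i$, and assign the weight
\[
W(O)=\omega_N(M'+L)\,Y(O)^n\prod_ip(q_i),
\]
which is symmetric in the legs. A \emph{pattern} is a rule for closing $O$. It attaches $d\in\{0,2\}$ new sites to $q$ specified legs each, where $p(q)>0$, and joins the other legs into $\ell$ oriented links. Thus $L=dq+2\ell$, and the closed lattice has $M=M'+L-\ell$ links.

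Conversely, sample $G$ from $E_{N+d}$ and mark $\ell$ independent uniform oriented links. Outside an event of probability $o(1)$, whenever the last $d$ sites have coordination number $q$, the marked lattice comes from exactly one $O$. Its weight $W(G)(2M)^{-\ell}$ is within constant factors of $W(O)$. The total weight of open lattices is thus of order $\ZZ_N$ and at most $C\ZZ_{N+2}$. An event that is negligible for open lattices is therefore negligible for every pattern.

\emph{The leg spins are asymptotically independent.} Take the pattern with $d=0$. By (\ref{ghs}), the mean covariance in $G$ between ends of different marked links is $O(\ln N/N)$. By (\ref{fkg}), the $\ell$ pairs of spins are asymptotically independent. Removing the marked links multiplies their joint law by one bounded positive factor per pair, so the pairs remain asymptotically independent in $O$. Since $W(O)$ is symmetric in the legs, the covariance of \emph{any} two leg spins in $O$ tends to zero in probability. Another use of (\ref{fkg}) gives joint independence.

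Let $\x(O)$ be the vector of leg magnetizations. For any pattern, the following hold up to errors that vanish in probability.

(a) The values (\ref{cav}) entering the pattern are $\x(O)$. The ratio $Y(G)/Y(O)$ is the product of the factors $A$ of the new sites and $w$ of the marked links.

(b) A new site has magnetization $f$ of all the values it receives, and sends along each link $f$ of the other values. Since sites are exchangeable, this holds for all but $o(N)$ sites of $G$. So every limit state satisfies (\ref{bal}), and $m_G$ converges jointly to $\int f\,d\nu$.

(c) The state of $G$ does not depend on the pattern, and we denote it by $\xi_O$. Indeed, closing $O$ reweights its spins by a function of the leg spins that is bounded above and away from zero. By (\ref{ghs})--(\ref{cav}), the resulting changes of $x_{i\to j}$, summed over the links of $O$, are $O(\ln N)$.

\emph{Comparison of patterns.} For a state $\xi$ define
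\[
\tilde\nu_q=\frac{e^{-\epsilon(\hat c-\bar q)/2}}{p(q)}A^{-n}\nu_q,\qquad
\tilde\pi=(\bar q/\hat c)^\epsilon w^{-n}\pi,\qquad
\Pi=\tilde\nu_q^{\otimes d}\otimes\tilde\pi^{\otimes\ell},
\]
with the $L$ coordinates of $\Pi$ ordered as the pattern prescribes. In both ensembles
\[
\omega_{N+d}(M)\,(2M)^{-\ell}\,e^{-d\epsilon(\hat c-\bar q)/2}(\bar q/\hat c)^{\epsilon\ell}=(1+o(1))\,\omega_N(M'+L).
\]
Integration against $\Pi$ samples sites and links of $G$ uniformly, and the sampled sites may be taken to be the last ones. So (a) and (c) give, for bounded Lipschitz $\Phi$ and $\varphi$,
\begin{equation}\label{key}
\ZZ_{N+d}\Big\{E_{N+d}\Big[\Phi(\xi)\int\varphi\,d\Pi\Big]+o(1)\Big\}=\sum_OW(O)\,\Phi(\xi_O)\,\varphi(\x(O)).
\end{equation}
The right side does not depend on the pattern, and $\Phi$ is arbitrary. In a limit state, therefore, all patterns with the same $d$ and $L$ almost surely give the same measure $\Pi$.

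For $d=0$ and $\ell=2$ this says that $\tilde\pi\otimes\tilde\pi$ is symmetric in its four coordinates. Hence $\tilde\pi=\lambda\otimes\lambda$ for some finite measure $\lambda$. For $d=2$, exchanging the legs of a site with legs of links gives $\tilde\nu_q=t_q\lambda^{\otimes q}$. Comparing two $q$-sites and $q'+2$ links with two $q'$-sites and $q+2$ links gives $t_q=t_{q'}$. Normalization of $\pi$ and $\nu$ now yields (\ref{laws}), $Z_e=(\bar q/\hat c)^\epsilon$ and $t_q=e^{-\Psi(\lambda)}$. By (b), $\lambda$ is a solution.

Finally, compare $d=2$ with $d=0$ in (\ref{key}), taking $\varphi=1$ and $\Phi=|\tilde\pi|^{-L/2}$. Along any subsequence on which the state at size $N+2$ converges in law,
\begin{equation}\label{ratio}
\ZZ_N/\ZZ_{N+2}\to E\,e^{-2\Psi(\lambda)} .
\end{equation}
Thus $\limsup\frac12\ln(\ZZ_{N+2}/\ZZ_N)\le\sup\Psi$, the supremum being over solutions. Summing over $N$ proves the upper bound.

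\subsection{Lower bound}

Given a solution $\lambda$, we construct lattices that realize it. The count uses the entropy functional of Bordenave and Caputo \cite{BC}. We also need Theorem 1.9 of Dembo, Montanari and Sun \cite{DMS}, which in our notation reads as follows. If random graphs with uniformly integrable degrees converge locally to a random tree, then for $B>0$
\begin{equation}\label{dms}
\frac1NE\ln Y\to E\Big[\ln A(\x)-\frac12\sum_j\ln w(x_j,y_j)\Big].
\end{equation}
Here $x_j$ and $y_j$ are the root magnetizations of the two branches obtained by cutting the $j$th link at the root. Loops and repeated links are harmless if there are $o(N)$ of them.

Start with a root carrying a value $x$ distributed as $\lambda$. Draw the number and values of its children from the right side of (\ref{rec}), conditioned on $f(\x)=x$, and repeat at each child. This defines a finite measure $\Lambda$ on ordered branches. By the contraction property, the value at the root of $\TT$ is $x(\TT)$, so it is determined by the shape. Consequently (\ref{laws})--(\ref{bal}) hold with $\Lambda$ in place of $\lambda$, where $f$ now joins branches at a new root. In this subsection $\nu$ and $\pi$ denote these laws on branches.

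Fix an integer $r$. Let $[\TT]_0$ be trivial. Let $[\TT]_{t+1}=([\TT_1]_t,\dots,[\TT_k]_t)$ if the root has $k\le r$ sub-branches $\TT_j$, and a special symbol if $k>r$. Call $[\TT]_r$ the type of $\TT$. There are finitely many types, and the induced measures are denoted by $\Lambda^r$, $\nu^r$ and $\pi^r$.

Label $N$ sites independently according to $\nu^r$, conditioned on an even sum of the $q_i$. Each half-link then has an incoming type $\alpha$ and an outgoing type $\alpha'$, the latter computed from the other incoming types at its site. By (\ref{bal}), the number of such half-links is $N_{\alpha\alpha'}=N\bar q\,\pi^r(\alpha,\alpha')+O(\sqrt N)$ in mean square, and $\pi^r$ is symmetric. Join $(\alpha,\alpha')$ to $(\alpha',\alpha)$ by a uniformly chosen maximal matching. Join the remaining $O(\sqrt N)$ defective half-links by any fixed rule. Call the result $G$.

Write $\mathcal S$ for Shannon entropy. The labels have entropy $N\mathcal S(\nu^r)+o(N)$. By Stirling's formula, the matching has conditional entropy
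\[
\frac12E\sum_{\alpha,\alpha'}N_{\alpha\alpha'}(\ln N_{\alpha\alpha'}-1)+o(N)=\frac{N\bar q}2\big[\ln(N\bar q)-1-\mathcal S(\pi^r)\big]+o(N).
\]
The lattice $G$ and the list of defective half-links with their types determine all labels, by induction on the depth $t$. That list has entropy $o(N)$, so $\mathcal S(G)$ is the sum of the two entropies up to $o(N)$. The Gibbs inequality $\ln\ZZ_N\ge\mathcal S(G)+E\ln W(G)$ and the second equation of (\ref{rec}) give
\begin{equation}\label{low}
\frac{\ln\ZZ_N}N\ge-I_v^r+\frac{\bar q}2I_e^r+\frac{\bar q}2\ln Z_e+\frac\epsilon2(\hat c-\bar q)+\frac nNE\ln Y+o(1).
\end{equation}
Here $I_v^r$ is the relative entropy of $\nu^r$ with respect to $\sum_qp(q)(\Lambda^r)^{\otimes q}$, and $I_e^r$ is that of $\pi^r$ with respect to $(\Lambda^r)^{\otimes2}$. The terms $\ln\Lambda^r$ introduced in this way cancel by (\ref{bal}).

As $r$ grows, the types refine and in the limit determine the branch. By martingale convergence,
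\[
I_v^r\to n\int\ln A\,d\nu-\ln Z_v,\qquad I_e^r\to n\int\ln w\,d\pi-\ln Z_e .
\]
For fixed $r$ each class of half-links that occurs has size of order $N$. The ball of radius $r$ about a uniform site is therefore, with probability $1-o(1)$, a tree without defects, and it then agrees with the recorded types. If $r\to\infty$ slowly enough with $N$, the lattices converge locally to $\nu$. Their degrees are uniformly integrable, so (\ref{dms}) gives
$N^{-1}E\ln Y\to\int\ln A\,d\nu-\frac{\bar q}2\int\ln w\,d\pi$.
All the integrals cancel in (\ref{low}), leaving $\Psi(\lambda)$.

The two bounds coincide. It follows that along some subsequence $\frac12\ln(\ZZ_{N+2}/\ZZ_N)\to\sup\Psi$. By (\ref{ratio}), the limit states along this subsequence are almost surely maximizers. This completes the proof of (\ref{main}).

\subsection{Spontaneous magnetization}\label{spont}

Let $m_s$ be any limit point of $m_{dis}$ as $N\to\infty$ and then $B\downarrow0$. Solutions have mass between $2^{-|n|/2}$ and $2^{|n|/2}$, and (\ref{rec}) is preserved under weak limits as $K$ and $B$ vary. By (b), $m_s$ lies between the extreme values of $\mathsf m(\lambda)$ over limits of solutions as $B\downarrow0$. At $B=0$ there is always the paramagnetic solution $\delta_0$. It has $\Psi=0$, and it is the only solution with $\mathsf m=0$.

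For $n>0$ more is true. The function $\ln\ZZ_N$ is convex in $B$, so $m_s=n^{-1}\partial_B\psi(K,0^+)$ is unique. Jensen's inequality gives $E_Ne^{n\delta Nm_G}\le\ZZ_N(B+\delta)/\ZZ_N(B)$ for either sign of $\delta$. Hence $m_G$ concentrates at $n^{-1}\partial_B\psi$ wherever this derivative exists, and that value equals $\mathsf m(\lambda)$ for a maximizer $\lambda$. Letting $B\downarrow0$ through such points, we obtain a zero-field solution with
\begin{equation}\label{ms}
\mathsf m(\lambda)=m_s,\qquad\Psi(\lambda)=\psi(K,0)\qquad(n>0).
\end{equation}

\section{Critical point}\label{crit}

\subsection{Solutions near the paramagnet}

Let $\rho_k\propto(k+1)p(k+1)$ be the normalized branching law, and put
\[
\gamma_j=\sum_k\rho_k\,k(k-1)\cdots(k-j+1),\qquad\tau=\theta\gamma_1-1 .
\]
We write $K_0$ for a zero of $\tau$. For $n\ge0$ there is at most one, since $\tau$ increases with $K$.

Consider solutions $\lambda=z\mu$, with $|\mu|=1$ and moments $m_j=\int x^jd\mu$. Take a sequence on which $K\to K_*>0$, $b=\tanh B\to0$ and $0<m:=m_1\to0$. The normalization gives $z=1+\zeta$ with $\zeta=-(1-\epsilon)n\theta m^2/2+O(m_2^2)$. Let $e_j$ be the elementary symmetric polynomials in $b,\theta x_1,\dots,\theta x_k$. Then $\hat A=A/\cosh B=1+e_2+e_4+\dots$ and $\hat Af=e_1+e_3+\dots$. Eq.~(\ref{rec}) becomes
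\begin{equation}\label{mom}
\kappa'm_j=\sum_k\rho_kz^k\int\hat A^nf^j\,d\mu^{\otimes k},\qquad j\ge0,
\end{equation}
for a constant $\kappa'$. The remainders below have constants at most $C^{k+1}$, which are summable against $\rho_k$.

Since $\hat A^n=1+O(e_2)$ and $\hat A^nf=e_1+O(e_2)$, the cases $j=0,1$ give $\kappa'\to1$ and
\begin{equation}\label{lin}
b/m\to-\tau(K_*).
\end{equation}
In particular, solutions with $B>0$ cannot approach $\delta_0$ when $\tau>0$. Thus \emph{$\tau>0$ implies $m_s>0$ for every real $n$.}

Now let $K_*=K_0$, so that $b=o(m)$. We claim that $m_j=O(m^j)$. For $j\ge2$ use $\hat A^nf^j\le e_1^j(1+O(e_2))$. Apart from the pure $j$th powers, each monomial on the right is bounded by one of degree $j$ in at least two variables. By induction, (\ref{mom}) gives $m_j\le(\theta^{j-1}+o(1))m_j+O(m^j)$, which proves the claim.

Up to $O(e_1^4)$ we have $\hat A^n=1+ne_2$, $\hat A^nf^2=e_1^2$ and $\hat A^nf=e_1+e_3+(n-1)e_1e_2$. Substitution in (\ref{mom}) gives
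\begin{align*}
\kappa'&=1+\gamma_1\zeta+\tfrac n2\gamma_2\theta^2m^2+o(m^2),\qquad
m_2=\frac{\gamma_2\theta^2m^2}{1-\theta}+o(m^2),\\
\kappa'm&=b(1+o(1))+\theta[\gamma_1+(\gamma_1+\gamma_2)\zeta]m+\tfrac{3n-2}6\gamma_3\theta^3m^3+(n-1)\gamma_2\theta^3mm_2+o(m^3).
\end{align*}
Eliminating $\kappa'$ and $m_2$, we obtain
\begin{equation}\label{eos}
b(1+o(1))+\tau m+(\mathcal L+o(1))m^3=0,
\end{equation}
where, with all quantities evaluated at $K_0$,
\begin{equation}\label{L}
\mathcal L=\frac{3n-2}6\gamma_3\theta^3+\frac{(n-1)\gamma_2^2\theta^5}{1-\theta}-\frac n2\gamma_2\theta^2-(1-\epsilon)\frac n2(\gamma_2\theta^2+\theta-1).
\end{equation}

If $\mathcal L>0$, Eq.~(\ref{eos}) cannot hold at $K=K_0$, so $m_s(K_0)>0$. For $n>0$ it follows that \emph{$m_s$ is discontinuous at $K_c=\inf\{K:m_s>0\}$.} Here $K_c>0$, because the uniqueness conditions (\ref{uniq}) and (\ref{uniqP}) below hold for small $K$. If $K_c=K_0$, the jump is immediate. If $K_c<K_0$, then (\ref{lin}) with $b=0$ keeps nontrivial zero-field solutions away from $\delta_0$ near $K_c$, and (\ref{ms}) gives the jump.

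\subsection{Absence of ordered solutions}

Consider ensemble (I) with $n\ge0$ and $B=0$. Let $\Delta$ be the difference between the largest and smallest coordination numbers. Put $\eta=\max\{n\theta,(1+\theta)^n-1\}$, so that $(1+\theta t)^n\le1+\eta t$ on $[0,1]$. We show that \emph{$\delta_0$ is the only solution if}
\begin{equation}\label{uniq}
\tau\le0,\qquad 3\Delta^2\eta\,\theta^2\,[1+(q_+-2)(1+\eta)]\le4(1-\theta^2).
\end{equation}

Let $\lambda=z\mu$ be a solution, so that $z\le1$, and let $\hat\mu$ be the marginal of $\pi$. Applying (\ref{bal}) to $U(f)=\sum_jU(\theta x_j)$ and using the symmetry between the links of a site, we get
\begin{equation}\label{sum}
\int U(x)\,d\hat\mu=\int\bar k(x)\,U(\theta x)\,d\hat\mu .
\end{equation}
Here $\bar k(x)$ is the mean of $k$ under the weights $\rho_kz^kg_k(x)$, with $g_k(x)=\int A(x,x_1,\dots,x_k)^nd\mu^{\otimes k}$.

The ratio $g_{k+1}/g_k$ is the mean of $[1+\theta x'f(x,x_1,\dots,x_k)]^n$, where $x'$ has law $\mu$ and the $x_j$ are reweighted by $A^n$. Given the other variables, the weight of $x_j$ varies by a factor of at most $1+\eta$, so its mean is at most $(1+\eta)m$. Since $f\le\theta(x+\sum x_j)$, for $k\le q_+-2$ we have
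\[
g_{k+1}/g_k\le R:=1+\eta\theta m\,[x+(q_+-2)(1+\eta)m].
\]
So $\bar k(x)$ is at most the mean of $k$ under the weights $\rho_kR^k$. The derivative of that mean in $\ln R$ is a variance, at most $\Delta^2/4$. Hence $\bar k(x)\le\gamma_1+\Delta^2(R-1)/4$.

Comparison of power series gives $\theta U(x)>U(\theta x)[1+(1-\theta^2)x^2/3]$ for $0<x<1$. The density of $\hat\mu$ with respect to $\mu$ is nondecreasing, so $m\le\int x\,d\hat\mu$. By Chebyshev's inequality for increasing functions, both $m\int xU(\theta x)d\hat\mu$ and $m^2\int U(\theta x)d\hat\mu$ are at most $X=\int x^2U(\theta x)d\hat\mu$. If $\mu\ne\delta_0$ and $\theta\gamma_1\le1$, Eq.~(\ref{sum}) now gives
\[
\frac{1-\theta^2}3X<\frac{\Delta^2}4\eta\,\theta^2[1+(q_+-2)(1+\eta)]X,
\]
contrary to (\ref{uniq}).

If (\ref{uniq}) holds at $K_0$, it holds for all $K\le K_0$, and so $K_c=K_0$. The transition is then continuous, since all zero-field solutions tend to $\delta_0$ as $K\to K_0$.

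\subsection{The choices $q=3,4$ and $q=2,3$}

Let the two values be equally probable, as in \cite{AS}. The equation $\tau=0$ reads
\begin{align}
(1-\theta^2)^{-n/4}&=\frac{3(1-2\theta)}{4(3\theta-1)}\qquad(q=3,4),\label{34}\\
(1-\theta^2)^{-n/4}&=\frac{2(1-\theta)}{3(2\theta-1)}\qquad(q=2,3).\label{23}
\end{align}
For $q=3,4$ and $0\le n\le2$, the root has $\theta\le7/18$ and $\eta<1$. The second condition in (\ref{uniq}) then follows from $15\theta^2<4(1-\theta^2)$. For $q=2,3$ and $0\le n\le1$, we have $\eta\le\theta\le5/8$, and it follows from $3(5/8)^3(21/8)<39/16$. In these ranges \emph{the transition is continuous, and (\ref{34}) and (\ref{23}) give its exact position.}

The same disorders can give a first-order transition at larger $n$. Eq.~(\ref{34}) has the root $\theta=7/20$ at $n=4\ln(9/2)/\ln(400/351)\approx46.0$. There $\gamma_2\theta^2=0.665$ and $\gamma_3\theta^3=0.2205$, so $\mathcal L\approx0.07>0$. Eq.~(\ref{23}) has the root $\theta=11/20$ at $n=4\ln3/\ln(400/279)\approx12.2$. There $\gamma_2\theta^2=0.495$ and $\gamma_3=0$, so $\mathcal L\approx0.06>0$.

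\section{Poisson topological disorder}\label{poisson}

In ensemble (II) we have $\gamma_j=\hat c^{\,j}$, and so
\[
\tau=c\cosh^nK\tanh K-1,\qquad\mathcal L=\frac{(3n-2)\theta_0-1}{3(1-\theta_0)},\qquad\theta_0=\tanh K_0 .
\]
Our second result is that the sign of $\mathcal L$ decides the order of the transition. \emph{For $n\le1$, $m_s>0$ exactly when $\tau>0$, and $m_s$ vanishes continuously at the boundary of this region. For $n>1$ the same is true if and only if}
\begin{equation}\label{tri}
(3n-2)\tanh K_0\le1,\qquad\text{that is,}\qquad c\ge c_t(n)=(3n-2)\Big[1-\frac1{(3n-2)^2}\Big]^{n/2}.
\end{equation}
\emph{For $n>1$ and $c<c_t(n)$, the magnetization appears with a jump at a coupling $K_c<K_0$.}

\subsection{Continuous transition}

By section \ref{crit}, it suffices to show that $\delta_0$ is the only zero-field solution when
\begin{equation}\label{uniqP}
\hat c\,\theta\le1,\qquad(3n-2)\theta\le1 .
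\end{equation}
For Poisson disorder $\lambda$ is the law of $f$ under $\nu$. Thus it is carried by $[0,1)$, and $\mathsf m(\lambda)=m$. Also $\bar q\pi=\hat c\,w^n\lambda^{\otimes2}$.

We share the magnetization of a site among its links by writing $f=\sum_jf\,U(\theta x_j)/U(f)$, with $0/0=0$. If a link brings $y$ and carries away $x$, then $f=(x+\theta y)/w$ and $U(f)=U(x)+U(\theta y)$. Eq.~(\ref{bal}), symmetrized in $x$ and $y$, gives the sum rule
\begin{equation}\label{rule}
2m=\hat c\iint w^{n-1}S\,d\lambda\,d\lambda,\qquad
S=\frac{(x+\theta y)U(\theta y)}{U(x)+U(\theta y)}+\frac{(y+\theta x)U(\theta x)}{U(y)+U(\theta x)} .
\end{equation}
The key estimate, proved below, is
\begin{equation}\label{ineq}
S\le\theta(x+y)\Big[1-\frac{(1-\theta)xy}3\Big],\qquad0\le x,y<1 .
\end{equation}
The second condition in (\ref{uniqP}) says that $(n-1)\theta\le(1-\theta)/3$. Therefore $w^{n-1}\le e^t$ with $t=(1-\theta)xy/3$. Since $(1-t)e^t<1$ for $t>0$, we get $w^{n-1}S\le\theta(x+y)$, strictly when $xy>0$. If $m>0$, Eq.~(\ref{rule}) gives $m<\hat c\,\theta m\le m$, a contradiction.

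To prove (\ref{ineq}), we may assume $x,y>0$. For $a,b\in(0,1)$ write $U_a=U(a)$ and put
\[
D(a,b)=\frac{bU_a-aU_b}{U_a+U_b},\qquad\text{so that}\qquad\theta(x+y)-S=D(x,\theta y)-D(\theta x,y).
\]
It is enough to show that
\begin{equation}\label{diff}
(a\partial_a-b\partial_b)D\ge ab(a+b)/3 .
\end{equation}
Indeed, integrating (\ref{diff}) against $dt/t$ along $(a,b)=(tx,\theta y/t)$, $\theta\le t\le1$, gives the required lower bound $\theta(1-\theta)xy(x+y)/3$.

Let $v_a=U_a/a$, which is at least $1$ and increases with $a$. Carrying out the differentiation turns (\ref{diff}) into
\begin{equation}\label{Q}
U'_av_b+U'_bv_a\ge Q:=\frac{(v_a+v_b)^2}2+\frac{a-b}{a+b}\,\frac{v_a^2-v_b^2}2+\frac{(U_a+U_b)^2}3 .
\end{equation}
We use two one-variable inequalities,
\begin{equation}\label{one}
U'_a\ge v_a^3,\qquad\sigma_a:=v_a^2-1-\tfrac23U_a^2\ge0 .
\end{equation}
With $a=\tanh t$, the first is Lazarevi\'c's inequality $\sinh t\,\cosh^{-1/3}t\ge t$. It holds because the left side has derivative $\frac23\cosh^{2/3}t+\frac13\cosh^{-4/3}t\ge1$. The second reads $t^2/\sinh^2t\ge1-t^2/3$, and follows from $\sinh t\le te^{t^2/6}$.

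By symmetry let $a\ge b$. Then $0\le\frac{a-b}{a+b}\le\frac{U_a-U_b}{U_a+U_b}\le1$. Since $v_a^2-v_b^2=\frac23(U_a^2-U_b^2)+\sigma_a-\sigma_b$, the middle term of $Q$ is at most $\frac13(U_a-U_b)^2+\sigma_a+\sigma_b$. Setting $V=v_av_b$ and $\Sigma=v_a^2+v_b^2$, we find
\[
Q\le\frac{(v_a+v_b)^2}2+\frac23(U_a^2+U_b^2)+\sigma_a+\sigma_b=\frac32\Sigma+V-2 .
\]
By (\ref{one}), the left side of (\ref{Q}) is at least $V\Sigma$. The difference $V\Sigma-\frac32\Sigma-V+2$ is affine in $\Sigma$, and $2V\le\Sigma\le V^2+1$ because $v_a,v_b\ge1$. At the two ends it equals $2(V-1)^2$ and $(V-1)^2(V+\frac12)$. Both are nonnegative, which proves (\ref{ineq}).

When $(3n-2)\theta_0<1$, Eq.~(\ref{eos}) at zero field also gives the critical amplitude:
\begin{equation}
m_s^2\sim\frac{3(1-\theta_0)}{1-(3n-2)\theta_0}\,\tau\qquad(K\to K_0,\ \tau>0).
\end{equation}
For $n<0$ the region $\tau>0$ is a bounded interval of couplings, possibly empty. In that case any order disappears again at low temperature.

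\subsection{First-order transition}

Let $(3n-2)\theta_0>1$, which forces $n>1$. Then $\mathcal L>0$, and the jump was established in section \ref{crit}. It remains to show that $K_c<K_0$.

Regard $\ZZ_N$ as a function of $(\hat c,\theta)$, and move along the curve $\hat c=1/\theta$ from $\theta_1=1/(3n-2)$ to $\theta_0$. Every point with $\theta>\theta_1$ has $\tau=0$ and $\mathcal L>0$, and hence $m_s>0$. An added link $(ij)$ multiplies $Y$ by $1+t_{ij}$, where $t_{ij}=\theta\langle s_is_j\rangle\in[0,1]$. Differentiating the Poisson average along the curve therefore gives
\[
\frac d{d\theta}\frac{\ln\ZZ_N}N=\frac1{2\theta^2N^2}\sum_{i,j}E_N\Big[nt_{ij}(1+t_{ij})^{n-1}-(1+t_{ij})^n+1\Big].
\]
The bracket equals $n(n-1)\int_0^{t_{ij}}t(1+t)^{n-2}dt\ge n(n-1)t_{ij}^2/4$. By Jensen's inequality, the derivative is at least $n(n-1)m_{dis}^4/8$.

For $B>0$, convexity gives $\liminf_Nm_{dis}\ge m_s$. Integrate along the curve, using $\ZZ_N\ge1$ at $\theta_1$ and Fatou's lemma, and then let $B\downarrow0$. The result is
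\begin{equation}
\psi(K_0,0)\ge\frac{n(n-1)}8\int_{\theta_1}^{\theta_0}m_s^4\,d\theta>0 .
\end{equation}
At fixed $c$ the function $\phi_0+\psi$ is convex in $K$, so $\psi$ is continuous and remains positive slightly below $K_0$. There the solution in (\ref{ms}) cannot be $\delta_0$, and $m_s>0$. Thus $K_c<K_0$.

\section{Conclusion}

The partly annealed Ising model with a random coordination number is governed, for every real $n$, by the recursion (\ref{rec}), and the free energy is given by the solution that maximizes $\Psi$. For Poisson disorder the continuous and first-order transitions are separated exactly by the tricritical line (\ref{tri}). For example, $c_t(2)=15/4$. In the language of opinion dynamics, consensus on a Poisson network can appear abruptly only when the relations are colder than the opinions and the network is sufficiently sparse.

Two questions remain open. The position of a first-order transition is determined by (\ref{main}), but we have no closed form for it. For a general law $P$, the conditions (\ref{uniq}) and $\mathcal L>0$ leave values of $n$ at which the order of the transition is undecided.

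\end{document}
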